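\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic halfspheres and boundary regularity]{Biharmonic halfspheres as an independent obstruction to boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
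We consider extrinsic biharmonic maps from a half ball of dimension $m\ge5$ into a compact submanifold $N\subset\R^L$. Altuntas and Scheven proved compactness and full regularity at the boundary when $N$ carries neither a non-constant Paneitz-biharmonic $4$-sphere nor a non-constant $4$-halfsphere with constant boundary values. We show that the second hypothesis cannot be removed: there is a compact target that carries such a halfsphere but no non-constant sphere, of any energy. In particular, Lemaire's theorem on harmonic discs has no analogue for biharmonic maps. We also prove the converse of the boundary regularity theorem. For targets without spheres, and for maps that are stationary under variations tangent to the boundary, compactness, boundary regularity and the absence of halfspheres are therefore equivalent.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

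Let $N\subset\R^L$ be a smooth compact submanifold without boundary. A map $u$ from a domain $\Omega\subset\R^m$ into $N$ is (extrinsically) biharmonic if it is critical for
\[
 E_2(u)=\int_\Omega|\Delta u|^2\,dx
\]
among maps into $N$. For smooth maps this means $\Delta^2u\perp T_uN$. The regularity theory of such maps is modelled on that of harmonic maps, with the critical dimension two replaced by four. This article concerns a point where the two theories differ, namely the bubbles that can form at a Dirichlet boundary.

Minimizing harmonic maps with smooth data are smooth near the boundary, by Schoen and Uhlenbeck \cite{SU}. For more general critical points, Lin \cite{Lin} and Scheven \cite{Sch0} obtained boundary regularity when the target contains no non-constant harmonic $2$-sphere. A blow-up at the boundary could also produce a harmonic disc with constant boundary values. No hypothesis is needed to exclude these discs, because a theorem of Lemaire \cite{Lem} says that they are constant for every target.

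Interior partial regularity for stationary biharmonic maps is due to Chang, Wang and Yang \cite{CWY} and to Wang \cite{Wang}. Scheven \cite{Sch1} identified Paneitz-biharmonic $4$-spheres as the obstruction to interior compactness. At the boundary, partial regularity \cite{GLW} and full regularity of minimizers \cite{Maz} rest on a monotonicity formula that was established by Altuntas \cite{Alt}. Altuntas and Scheven \cite{AS} then treated non-minimizing maps. Lacking a version of Lemaire's theorem, they had to exclude $4$-halfspheres with constant boundary values as well as $4$-spheres. They suggested that any argument ruling out the spheres should also rule out the halfspheres, and confirmed this for flat tori. The same halfspheres appear as possible bubbles of the biharmonic map heat flow in the work of Huang, Liu, Luo and Wang, who showed that those of small energy are constant \cite[Theorem 2.2]{HLLW}. To our knowledge, no non-constant example was known for any target.

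It is natural to ask whether the theorems of \cite{AS} hold under the hypothesis on spheres alone, as in the harmonic case. We prove that they do not, and that the hypothesis on halfspheres is exactly what must be added.

Our target is the product of a hyperbolic manifold and a $2$-torus, with a twisted metric. We keep the metric fixed and vary the embedding. This changes the bi-energy by a quartic term in $Du$, which can be prescribed quite freely. We first construct an equivariant map of the $4$-ball whose failure to be biharmonic is normal to its image, and then choose the quartic term to cancel this error. Adapting the target to a given map is also the method by which Jiang, Li and Yu \cite{JLY} prescribe singular sets of stationary harmonic maps. The main difficulty here is to do so without creating a single biharmonic sphere. We make the quartic term increase along one of the circle factors, in the spirit of Wilson's plugs \cite{Wil}. The resulting force can be absorbed by the boundary of a halfsphere, whereas a sphere has nothing to balance it.

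\subsection{Boundary-stationary maps}
We write $B_R^+=\{x\in\R^m:|x|<R,\ x_m\ge0\}$ and $T_R=B_R^+\cap\{x_m=0\}$. A map $u\in W^{2,2}(B_R^+,N)$ is \emph{weakly biharmonic} if $\int\Delta u\cdot\Delta V\,dx=0$ for all $V\in W^{2,2}_0\cap L^\infty$ with $V\in T_uN$ almost everywhere. For a vector field $\xi$ we put
\[
 I_u(\xi)=\int\big(4\Delta u\cdot\partial_i\partial_ju\,\partial_i\xi_j+2\Delta u\cdot\partial_ju\,\Delta\xi_j-|\Delta u|^2\Div\xi\big)\,dx .
\]

\begin{defn}
A weakly biharmonic map $u\in W^{2,2}(B_R^+,N)$ is \emph{boundary-stationary} with datum $\varphi\in C^\infty(B_R^+,N)$ if $(u,Du)=(\varphi,D\varphi)$ on $T_R$ and
\[
 I_u(\xi)=2\int\Delta u\cdot\Delta\big[\Pi(u)(D\varphi\,\xi)\big]\,dx
\]
for every smooth $\xi$ with compact support in $B_R^+$ and $\xi_m=0$ on $T_R$. Here $\Pi(u)$ is the orthogonal projection onto $T_uN$.
\end{defn}

\begin{rem}
The theorems of \cite{AS} are stated for \emph{variationally biharmonic} maps. These are boundary-stationary \cite[Lemma 2.1]{AS}, and the proofs in \cite[Sections 3 and 5]{AS} are carried out for all boundary-stationary maps. We work in the latter class because the former depends on which families of variations $u_s$ are admitted. If nothing is assumed about the dependence on $s$, only minimizers remain: a competitor of smaller energy can be roughened to give a family with $E_2(u_s)=E_2(u)+s$. Minimizers are already covered by \cite{Maz,Alt}.
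\end{rem}

\subsection{Spheres and halfspheres}
Let $\mathcal P=\Delta_S^2-2\Delta_S$ be the Paneitz operator of $S^4$. By a \emph{sphere} in $N$ we mean a smooth map $v:S^4\to N$ with $\mathcal Pv\perp T_vN$. By a \emph{halfsphere} we mean a smooth solution of the same equation on the closed hemisphere $S^4_+$ with $(v,Dv)=(c,0)$ on $\partial S^4_+$ for some $c\in N$. Solutions of class $C^4$ are smooth by Schauder theory, so these notions agree with those of \cite{AS}.

\subsection{Statement of the results}
For $m\ge5$ we consider two properties of $N$.
\begin{itemize}
\item[$(\mathrm C_m)$] Every sequence of boundary-stationary maps that is bounded in $W^{2,2}(B_4^+)$, with data bounded in $C^{4,\beta}(B_4^+)$ for some $\beta\in(0,1)$, has a subsequence converging strongly in $W^{2,2}(B_1^+)$.
\item[$(\mathrm R_m)$] Every boundary-stationary map in $W^{2,2}(B_1^+,N)$ is smooth in a neighbourhood of $T_1$.
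\end{itemize}

\begin{thm}[{\cite[Theorems 1.6 and 1.8]{AS}}]\label{thm:AS}
If all spheres and all halfspheres in $N$ are constant, then $(\mathrm C_m)$ and $(\mathrm R_m)$ hold for every $m\ge5$.
\end{thm}

Our main result shows that the first hypothesis does not imply the second. For an isometric embedding $F$ with second fundamental form $A$, we write $S_F(X)=|A(X,X)|^2$ for its normal curvature form.

\begin{thm}\label{thm:main}
There are a closed Riemannian manifold $(N,g)$, diffeomorphic to the product of a hyperbolic manifold and a $2$-torus, and smooth isometric embeddings $F_0,F_1:N\to\R^L$ with the following properties.
\begin{enumerate}
\item[(i)] All spheres and all halfspheres in $F_0(N)$ are constant.
\item[(ii)] All spheres in $F_1(N)$ are constant, but $F_1(N)$ carries a non-constant halfsphere.
\end{enumerate}
With $(N,g)$ and $S_{F_0}$ fixed, $S_{F_1}-S_{F_0}$ can be made arbitrarily small in $C^0$.
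\end{thm}

By conformal invariance, (ii) gives a non-constant smooth biharmonic map of the closed $4$-ball with constant Dirichlet data. Thus the analogue of Lemaire's theorem is false. Our second result turns Theorem \ref{thm:AS} into a characterization.

\begin{thm}\label{thm:iff}
Let $m\ge5$, and assume that all spheres in $N\subset\R^L$ are constant. Then the following are equivalent:
\begin{enumerate}
\item[(i)] all halfspheres in $N$ are constant;
\item[(ii)] $(\mathrm C_m)$ holds;
\item[(iii)] $(\mathrm R_m)$ holds.
\end{enumerate}
Moreover, every compact target with a non-constant halfsphere admits a boundary-stationary map with constant datum whose singular set is $(\R^{m-5}\times\{0\})\cap T_1$.
\end{thm}

The implication from (ii) to (i) is essentially \cite[Remark 1.7]{AS}. The new one is from (iii) to (i). The two theorems together give the following.

\begin{cor}
There is a compact target without non-constant spheres for which both $(\mathrm C_m)$ and $(\mathrm R_m)$ fail in every dimension $m\ge5$, even for constant boundary data.
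\end{cor}

\begin{rem}
The sequence violating $(\mathrm C_m)$ consists of smooth maps. The map violating $(\mathrm R_m)$ is stationary under variations tangent to the boundary, but its energy can be lowered by pushing it into the domain; see Remark \ref{rem:inward}. We do not decide whether halfspheres still obstruct regularity if this is forbidden too. Nor do we decide whether spheres need to be excluded in $(\mathrm R_m)$ once halfspheres are. The dimension of our target is large, and we have not computed it.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} expresses the bi-energy through $g$ and $S_F$ and shows how to prescribe $S_F$. Section \ref{sec:liouville} gives a family of targets without spheres. In Section \ref{sec:half} we find a halfsphere in one of them and prove Theorem \ref{thm:main}. Theorem \ref{thm:iff} is proved in Section \ref{sec:sing}.

\section{Preliminaries}\label{sec:prelim}

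\subsection{Notation}
We write $\BB$ for the closed unit ball of $\R^4$. Under stereographic projection, $\mathcal P$ becomes a positive multiple of $\Delta^2$ \cite{Pan}. Hence halfspheres correspond to smooth biharmonic maps on $\BB$ with $(u,Du)=(c,0)$ on $\partial\BB$, and spheres give biharmonic maps on $\R^4$. Any smooth function $\phi$ on $S^4$, viewed on $\R^4$, satisfies
\begin{equation}\label{decay}
 |D^j\phi|=O(|x|^{-1-j})\qquad\text{as }|x|\to\infty,\quad j\ge1 .
\end{equation}
We identify symmetric multilinear forms with homogeneous polynomials, and multiply them accordingly.

\subsection{The bi-energy in intrinsic terms}
For a symmetric $4\times4$ matrix $\mathsf h$ with entries in a Euclidean space, put
\[
 Q(\mathsf h)=\tfrac13|\tr\mathsf h|^2+\tfrac23|\mathsf h|^2 ,
\]
and let $Q(\cdot,\cdot)$ be the associated inner product. For a quartic form $S$ on $(N,g)$ and a map $u$ from a domain in $\R^4$ into $N$, define
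\[
 \langle S\rangle_u=\sum_{i,l}S(\partial_iu,\partial_iu,\partial_lu,\partial_lu),\qquad
 e_S(u)=Q(\nabla du)+\langle S\rangle_u .
\]
If $S(X)=|\mathsf a(X,X)|^2$ for a vector-valued symmetric bilinear form $\mathsf a$, then polarization gives $\langle S\rangle_u=Q(u^*\mathsf a)$. For an isometric embedding $F$, the splitting $D^2(F\circ u)=dF(\nabla du)+u^*A$ is orthogonal. Therefore
\begin{equation}\label{intrinsic}
 Q\big(D^2(F\circ u)\big)=e_{S_F}(u).
\end{equation}
The Euler--Lagrange operator of $\int Q(D^2v)$ is $2\Delta^2$. So $F\circ u$ is biharmonic if and only if $u$ solves the Euler--Lagrange equation of $e_{S_F}$.

\subsection{Embeddings with prescribed normal curvature}
Gromov \cite[3.1.5]{Gro}, \cite[Section 2]{Gro2} prescribes $S_F$ for immersions of class $C^2$ in controlled codimension. We need smooth embeddings, but the codimension is irrelevant to us. This variant follows from Nash's method, and we include the proof. We use Nash's theorem that every closed smooth Riemannian manifold has a smooth isometric embedding into a Euclidean space \cite{Nash}. We also use the Nash--Moser theorem in the following form \cite[Part III, Theorem 1.1.3]{Ham}: a smooth tame map between tame Fr\'echet spaces is locally surjective on any open set on which its derivative has a smooth tame family of right inverses. Nonlinear differential operators on closed manifolds are smooth tame maps.

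\begin{lem}\label{lem:embed}
For every closed Riemannian manifold $(N,g)$ there is $\Lambda_0$ with the following property. If $\Lambda\ge\Lambda_0$ and $S$ is a smooth quartic form with $\big|S(X)-\Lambda|X|^4\big|\le2|X|^4$ for all $X\in TN$, then $S=S_F$ for some smooth isometric embedding $F$ into a Euclidean space.
\end{lem}

\begin{proof}
A prime denotes differentiation along the geodesics of $g$, that is, the symmetrized covariant derivative. For $f:N\to\R^L$ put $\cD(f)=(|f'|^2,|f''|^2)$, a pair consisting of a quadratic and a quartic form. Then $\cD(f_1,f_2)=\cD(f_1)+\cD(f_2)$, and we seek an embedding with $\cD(F)=(g,S)$.

\emph{Step 1 (Local surjectivity).} Call $f$ $4$-free if at every point the map
\[
 \R^L\ni\phi\mapsto(\phi\cdot f',\ \phi\cdot f'',\ \phi\cdot f''',\ \phi\cdot f'''')
\]
is onto the space of forms of degrees $1,2,3,4$. This is an open condition. Given such an $f$ and a pair $(g_1,S_1)$, let $\phi$ be the pointwise solution of least norm of
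\[
 \phi\cdot f'=0,\quad \phi\cdot f''=-\tfrac12g_1,\quad \phi\cdot f'''=0,\quad \phi\cdot f''''=\tfrac12(S_1+g_1'').
\]
We have $\phi'\cdot f'=(\phi\cdot f')'-\phi\cdot f''$ and $\phi''\cdot f''=(\phi\cdot f'')''-2(\phi\cdot f''')'+\phi\cdot f''''$. Hence $d\cD_f(\phi)=(g_1,S_1)$. This right inverse is a differential operator in $(f,g_1,S_1)$, so $\cD$ is locally surjective at every $4$-free map.

The monomials of degree at most four in the components of any embedding form a $4$-free embedding $f_1$. After scaling, $g-|f_1'|^2$ is positive definite, and Nash's theorem gives $f_2$ with $|f_2'|^2=g-|f_1'|^2$. Then $f=(f_1,f_2)$ is a $4$-free embedding with $\cD(f)=(g,S_0)$ for some $S_0$ independent of $\Lambda$ and $S$.

\emph{Step 2 (Adding fourth powers).} Fourth powers of linear forms span the quartic forms, and $|X|^4$ is a positive multiple of the mean of $\langle\theta,X\rangle^4$ over the unit sphere. Thus $|X|^4$ is interior to the convex cone generated by fourth powers. For large $\Lambda_0$, so is $S-S_0$ at every point. At a given point we can therefore write $S-S_0$ as a combination, with positive coefficients, of finitely many fourth powers that include a basis. Such a representation persists nearby with smooth positive coefficients. A partition of unity by squares yields a finite sum
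\[
 S-S_0=\sum_ja_j^2\,(d\ell_j)^4,\qquad a_j,\ell_j\in C^\infty(N).
\]
The maps $h_\eps=(\eps^2a_je^{i\ell_j/\eps})_j$ satisfy $\cD(h_\eps)\to(0,S-S_0)$ in $C^\infty$ as $\eps\to0$. Hence $(g,S)-\cD(h_\eps)\to\cD(f)$. For small $\eps$, Step 1 gives an embedding $\tilde f$ near $f$ with $\cD(\tilde f)=(g,S)-\cD(h_\eps)$. Take $F=(\tilde f,h_\eps)$.
\end{proof}

\section{A Liouville type theorem for a family of targets}\label{sec:liouville}

\subsection{The targets}
Let $(M,g_M)$ be a closed $n$-manifold of constant curvature $-1$. These exist for every $n\ge2$ \cite{Bor}. Let $\alpha$ be a smooth $1$-form on $M$ and $\delta\in(0,1]$. With $w$ and $y$ denoting the coordinates on the two circles, we set
\begin{equation}\label{target}
 N=M\times\R/\Z\times\R/\Z,\qquad J=dw+\delta\alpha,\qquad g=g_M+J^2+dy^2 .
\end{equation}
We consider the quartic forms
\begin{equation}\label{quartic}
 S=\Lambda g^2+b\,J^4+J^2\,dy\,\nu ,
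\end{equation}
where $b$ is a smooth function on $N$ independent of $w$, and $\nu$ is a smooth $1$-form on $M$. We assume that for some constant $K\ge0$,
\begin{equation}\label{plug}
 |b|\le1,\qquad|\nu|+|\nabla\nu|\le1,\qquad K\partial_yb-|d_Mb|\ge-1 .
\end{equation}
Here $d_M$ is the differential in the directions of $M$. Note that $d_Mb$ may be arbitrarily large where $b$ increases with $y$.

\begin{prop}\label{prop:liouville}
There are $\delta$ and $\Lambda_1$, depending only on $(M,\alpha)$, such that the following holds. Let $\Lambda\ge\Lambda_1$, assume \eqref{plug}, and let $F$ be an isometric embedding of $(N,g)$ with $S_F=S$. Then all spheres in $F(N)$ are constant. If $b=0$ and $\nu=0$, then all halfspheres in $F(N)$ are constant as well.
\end{prop}

\subsection{An expanding vector field}
We work on the universal cover $\Hy^n\times\R^2$ and keep the same names for lifted tensors. Choose horospherical coordinates $(\rho,a)\in\R\times\R^{n-1}$, so that
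\[
 g_M=d\rho^2+\sum_j(\theta^j)^2,\qquad\theta^j=e^\rho da_j .
\]
Call a function on $\Hy^n$ \emph{controlled} if it and each of its iterated derivatives along the frame $\partial_\rho$, $e^{-\rho}\partial_{a_j}$ are bounded in terms of $(M,\alpha)$ only. The connection coefficients of this frame are constant. Hence the components of $d\alpha$ are controlled, uniformly in the choice of coordinates.

We first remove the $d\rho$-component of $\alpha$ by a change of gauge. Write $\iota_{\partial_\rho}d\alpha=\sum\phi_j\theta^j$. The flow $\Psi_s$ of $\partial_\rho$ satisfies $\Psi_s^*\theta^j=e^s\theta^j$, so we may define
\[
 \beta=\int_{-\infty}^0\Psi_s^*(\iota_{\partial_\rho}d\alpha)\,ds=\sum_j\beta_j\theta^j,\qquad
 \beta_j=\int_{-\infty}^0e^s\phi_j(\rho+s,a)\,ds .
\]
The $\beta_j$ are controlled. Since $\Psi_s^*d\alpha=O(e^s)$ as $s\to-\infty$, Cartan's formula gives $d\beta=d\alpha$. Thus
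\[
 J=d\omega+\delta\beta ,
\]
where $\omega-w$ is a function on $\Hy^n$, determined up to an additive constant.

In the coordinates $(\rho,a,\omega,y)$ we define
\[
 \psi=\partial_\rho+\omega\,\partial_\omega+K\partial_y .
\]
Split the orthonormal coframe into $P=(d\rho,dy)$ and $\Theta=(\theta^1,\dots,\theta^{n-1},J)$. The Lie derivatives along $\psi$ are $L_\psi P=0$, $L_\psi\theta^j=\theta^j$ and $L_\psi J=J+\delta\sum(\partial_\rho\beta_j)\theta^j$. In short,
\begin{equation}\label{Lie}
 L_\psi P=0,\qquad L_\psi\Theta=(\mathrm{Id}+\delta Z)\Theta
\end{equation}
with a controlled matrix $Z$. We now fix $\delta$ so that $\delta Z$ has operator norm at most $\frac12$.

\begin{lem}\label{lem:expand}
Let $u$ be a smooth map into the universal cover, defined either on $S^4$ and viewed on $\R^4$, or on $\BB$ with $Du=0$ on $\partial\BB$. Let $u_s$ be its deformation by the flow of $\psi$, and put $\sigma=u^*\Theta$. Under \eqref{plug},
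\begin{equation}\label{expand}
 \frac{d}{ds}\Big|_{s=0}\int e_S(u_s)\,dx\ \ge\ \big(\tfrac23\Lambda-C\big)\int|du|^2|\sigma|^2\,dx ,
\end{equation}
where $C$ depends only on $(M,\alpha)$.
\end{lem}

\begin{proof}
Let $p=u^*P$, and identify $du$ with $(p,\sigma)$. The letters $G_i$ denote bilinear expressions whose coefficients are controlled functions evaluated along $u$. A dot denotes $d/ds$ at $s=0$.

\emph{Step 1 (The second order term).} For an orthonormal coframe $(\eta^c)$ with dual frame $(e_c)$,
\[
 (\nabla_X\eta^c)(X)=\sum_d\eta^d(X)\,d\eta^d(e_c,X).
\]
In our case $dP=0$, and $d\Theta$ is a controlled combination of the forms $d\rho\wedge\theta^j$ and $\theta^j\wedge\theta^l$. So every term of the sum contains a component of $\Theta(X)$, and it contains two if $\eta^c$ is $d\rho$ or $dy$. With $D^{\rm sym}\sigma$ denoting the symmetric part of $D\sigma$, it follows that
\begin{equation}\label{frame}
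\begin{gathered}
 P(\nabla du)=Dp+G_1(\sigma,\sigma),\qquad\Theta(\nabla du)=D^{\rm sym}\sigma+G_2(du,\sigma),\\
 D\sigma=D^{\rm sym}\sigma+G_3(du,\sigma).
\end{gathered}
\end{equation}
By \eqref{Lie}, $\dot p=0$ and $\dot\sigma=(\mathrm{Id}+\delta Z)\sigma$. On controlled coefficients, $\psi$ acts as $\partial_\rho$. Consequently the derivative of $Q(\nabla du_s)$ equals
\[
 2Q\big(D^{\rm sym}\sigma,(\mathrm{Id}+\delta Z)D^{\rm sym}\sigma\big)+2Q\big(Dp,G_4(\sigma,\sigma)\big)
 +O\big(|D^{\rm sym}\sigma||du||\sigma|+|du|^2|\sigma|^2\big).
\]
The first term is at least $\frac23|D^{\rm sym}\sigma|^2$. In the second we integrate by parts to remove the derivative from $p$. There is no boundary term, by \eqref{decay} or by the boundary condition. In view of \eqref{frame}, the resulting integrand is bounded by the error term above. Young's inequality gives
\[
 \frac{d}{ds}\Big|_{s=0}\int Q(\nabla du_s)\,dx\ge-C\int|du|^2|\sigma|^2\,dx .
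\]

\emph{Step 2 (The quartic terms).} We have $\langle g^2\rangle_u=Q(\mathsf h)$ with $\mathsf h=u^*g$. The matrix $\dot{\mathsf h}_{il}=\sigma_i\cdot(2\,\mathrm{Id}+\delta Z+\delta Z^T)\sigma_l$ is positive semidefinite with trace at least $|\sigma|^2$. Since $\mathsf h$ is positive semidefinite too,
\[
 2Q(\mathsf h,\dot{\mathsf h})\ge\tfrac23\tr\mathsf h\,\tr\dot{\mathsf h}\ge\tfrac23|du|^2|\sigma|^2 .
\]
The Lie derivative of $bJ^4+J^2dy\,\nu$ is $(\psi b)J^4$ plus terms that contain at least two components of $\Theta$. By \eqref{plug}, the coefficients of the latter are bounded by $C$, and $\psi b\ge K\partial_yb-|d_Mb|\ge-1$. As $\langle J^4\rangle_u=|u^*J|^4$, the total contribution is at least $-C|du|^2|\sigma|^2$. Adding the three estimates proves \eqref{expand}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:liouville}}
Choose $\Lambda_1$ with $\frac23\Lambda_1>C$. Let $v=F\circ u$ be a sphere or a halfsphere, viewed on $\R^4$ or $\BB$. Since $S^4$ and $\BB$ are simply connected, $u$ lifts to the universal cover. Put $V=dF(\psi(u))$. By \eqref{intrinsic}, the left side of \eqref{expand} is $2\int Q(D^2v,D^2V)$.

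For a sphere, \eqref{decay} justifies integration by parts, and this quantity is $2\int\Delta^2v\cdot V=0$. Hence $\sigma\equiv0$.

For a halfsphere with $b=0$ and $\nu=0$, we take $K=0$ and normalize $\omega$ to vanish at the boundary value of $u$. On $\partial\BB$ we have $DV=0$ and $V=V_0$, a constant. The left side of \eqref{expand} is therefore
\[
 2\int_\BB\Delta^2v\cdot(V-V_0)\,dx=-2V_0\cdot\int_\BB\Delta^2v\,dx .
\]
Here $V_0$ is the image under $dF$ of the lift of the unit vector $\partial_\rho$ on which $J$ and $dy$ vanish. We can reverse $V_0$ by centring the horospheres at the opposite ideal point. For one of the two choices the expression is non-positive, and for that choice $\sigma\equiv0$.

In both cases $a$ and $\omega$ are constant along $u$. For maps with this property, \eqref{frame} shows that $W=(\rho,y)\circ u$ satisfies
\[
 e_S(u)=Q(D^2W)+\Lambda\,Q(DW^TDW).
\]
Consider the variation $W_0+e^s(W-W_0)$, where $W_0$ is the boundary value of $W$, or any constant in the case of a sphere. Its first variation vanishes, so $\int\big(2Q(D^2W)+4\Lambda Q(DW^TDW)\big)\,dx=0$. Thus $u$ is constant. \qed

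\section{Construction of a biharmonic halfsphere}\label{sec:half}

\subsection{Equivariant maps}
We reduce to ordinary differential equations by symmetry; compare \cite{Coo} for sphere-valued biharmonic maps. Let $k$ be a positive integer and $n=2k+3$. Along a short geodesic of $M$ choose Fermi coordinates $(\zeta,h)\in\C^{k+1}\times\R$ with $|\zeta|,|h|<r_0$. In these coordinates $g_M$ is independent of $h$, invariant under orthogonal maps of $\zeta$, and Euclidean at the origin. For small $r_0$ we can choose $\alpha$ with
\[
 \alpha=\Imag\sum_l\bar\zeta_l\,d\zeta_l\qquad\text{in this chart.}
\]
We shall take $b=b(|\zeta|,h,y)$ and $\nu=\nu_0(|\zeta|,h)\,dh$, with compact support in the part of the chart where $\zeta\ne0$.

For $\hat x\in S^3\subset\C^2$ let $Y(\hat x)\in\C^{k+1}=\mathrm{Sym}^k\C^2$ have the components $\binom kl^{1/2}\hat x_1^{k-l}\hat x_2^{\,l}$. They are spherical harmonics of degree $k$, and $|Y|=1$. To a curve $\gamma=(f,h,y)$ we associate the map
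\begin{equation}\label{ansatz}
 u(e^{-t}\hat x)=\big(f(t)Y(\hat x),\,h(t),\,0,\,y(t)\big),\qquad t\ge0,
\end{equation}
in the coordinates $(\zeta,h,w,y)$.

Let $\mathcal G\subset O(4)$ be generated by $U(2)$ and complex conjugation. We let $U(2)$ act on $\zeta$ through $\mathrm{Sym}^k$, and conjugation by $(\zeta,w)\mapsto(\bar\zeta,-w)$. This action preserves $J$ up to sign, so it preserves $g$ and $S$. The stabilizer of $(1,0)\in S^3$ fixes exactly those vectors $(\zeta,h,w,y)$ with $w=0$ and $\zeta\in\R\,Y(1,0)$. Hence the maps \eqref{ansatz} are exactly the $\mathcal G$-equivariant maps near $w=0$. The Euler--Lagrange expression of an equivariant map is itself equivariant. It therefore vanishes as soon as it annihilates equivariant variations (symmetric criticality \cite{Pal}).

The form $u^*J$ is tangential to the spheres $|x|=\mathrm{const}$ and has length $j/|x|$, where $j=\delta kf^2$. Thus $|x|^4e_S(u)$ is the autonomous Lagrangian
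\begin{equation}\label{reduced}
 \cL=\cL_0(f,\gamma',\gamma'')+U(f,h,y)+q(f,h)\,y'h',\qquad U=j^4b,\quad q=\tfrac13j^2\nu_0 .
\end{equation}
Here $\cL_0$ belongs to $S=\Lambda g^2$. It is quadratic in $\gamma''$ with positive definite leading part. The component $y$ enters $\cL_0$ only through $y''^2$ and even powers of $y'$.

For such a Lagrangian we write $\cE[\cL]$ for the Euler--Lagrange expression and
\[
 H[\cL]=\cL-\gamma'\cdot\Big(\cL_{\gamma'}-\frac d{dt}\cL_{\gamma''}\Big)-\gamma''\cdot\cL_{\gamma''}
\]
for the Hamiltonian. Along every curve,
\begin{equation}\label{noether}
 \frac d{dt}H[\cL]=\cE[\cL]\cdot\gamma' .
\end{equation}
The function $H[\cL_0]$ vanishes where $f=0$ and $\gamma'=\gamma''=0$.

The rescaled Lagrangian $\cL^\eps=\eps^{-2}\cL_0(\eps f,\eps\gamma',\eps\gamma'')$ is smooth up to $\eps=0$, where it describes maps into Euclidean space. With $\mu=k(k+2)$ and for $y=0$, its Euler--Lagrange equations at $\eps=0$ are
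\[
 (\partial_t^2-k^2)(\partial_t^2-(k+2)^2)f=0,\qquad h''''=4h'',
\]
and its Hamiltonian at $\eps=0$ is
\begin{equation}\label{flatH}
 \big(2f'f'''-f''^2-(2\mu+4)f'^2+\mu^2f^2\big)+\big(2h'h'''-h''^2-4h'^2\big).
\end{equation}

\subsection{A curve with vanishing Hamiltonian}
By \eqref{noether}, the error $\cE[\cL_0]$ is normal to any curve on which $H[\cL_0]=0$. We construct such a curve that solves the equation exactly near both ends. The idea is that a small spherical harmonic of high degree contributes to \eqref{flatH} only through the positive term $\mu^2f^2$, and this term can be used to slow down $h$.

\begin{lem}\label{lem:curve}
There is $k$ such that, for every choice of $M,r_0,\delta,\Lambda$, there is a smooth curve $z=(f,h):[0,\infty)\to(-r_0,r_0)^2$ with the following properties.
\begin{enumerate}
\item[(a)] $z(0)=z'(0)=z''(0)=0$, and the map \eqref{ansatz} associated with $(z,0)$ extends smoothly to $x=0$.
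\item[(b)] Along $(z,0)$ we have $H[\cL_0]=0$ everywhere and $\cE[\cL_0]=0$ for $t\notin(4,6)$.
\item[(c)] $f>0$ and $h'>0$ on $[1,8]$. Moreover, $h<h(2)$ on $[0,1]$ and $h>h(7)$ on $[8,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a bounded curve for $\cL^\eps$ with $\eps$ small and then multiply it by $\eps$.

\emph{Step 1 (A model problem).} If $h'=v^2$, the second bracket in \eqref{flatH} equals $4v^3(v''-v)$. Fix non-zero, non-negative functions $\chi_1\in C_c^\infty(4,5)$ and $\chi_2\in C_c^\infty(5,6)$. For $c\in(0,\infty)^2$ put $\Psi_c=c_1\chi_1^2+c_2\chi_2^2$ and
\[
 v_c(t)=\sinh t-\int_0^t\sinh(t-s)\Psi_c(s)\,ds .
\]
Then $v_c''-v_c=-\Psi_c$ and $v_c=\sinh t$ for $t\le4$. For $t\ge6$,
\[
 v_c(t)=\tfrac12\Big(1-\int e^{-s}\Psi_c\,ds\Big)e^t+\tfrac12\Big(\int e^s\Psi_c\,ds-1\Big)e^{-t}.
\]
Choose $c^0$ with $\int e^{-s}\Psi_{c^0}\,ds=1$. Then
\[
 v_{c^0}(t)=\int e^{-\max(s,t)}\sinh\big(\min(s,t)\big)\Psi_{c^0}(s)\,ds>0\qquad\text{for }t>0,
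\]
and $v_{c^0}=a_0e^{-t}$ for $t\ge6$, with $a_0>0$.

The two quotients $\int e^s\chi_i^2/\int e^{-s}\chi_i^2$ are different, so the affine map $c\mapsto(v_c,v_c')(7)$ is invertible. Let $D$ be a closed disc about $c^0$ on which $v_c>0$ on $[1,7]$. Put
\[
 h_c(t)=\int_0^tv_c^2\,ds,\qquad\varphi_c=2v_c^{3/2}\big(\sqrt{c_1}\,\chi_1+\sqrt{c_2}\,\chi_2\big)\ge0 .
\]
Then $\varphi_c$ is smooth and supported in $(4,6)$, and
\begin{equation}\label{model}
 2h_c'h_c'''-h_c''^2-4h_c'^2+\varphi_c^2=0 .
\end{equation}
The map $\Xi(c)=(h_c',h_c'')(7)$ is a diffeomorphism from $D$ onto its image.

\emph{Step 2 (Exact solutions near the ends).} Let $\tau>0$. For small $\eps$, let $z^-=(f^-,h^-)$ solve $\cE[\cL^\eps]=0$ on $[0,6]$ with $y=0$ and
\[
 z^-(0)=(z^-)'(0)=(z^-)''(0)=0,\qquad(z^-)'''(0)=(\tau,2).
\]
As $\eps\to0$, it converges smoothly to $\big(\tau f_0,\int_0^t\sinh^2s\,ds\big)$, where
\[
 f_0(t)=\frac1{4k+4}\Big(\frac{\sinh((k+2)t)}{k+2}-\frac{\sinh(kt)}k\Big)>0\qquad\text{for }t>0 .
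\]

At the other end we use the partial differential equation. In the coordinates $(\zeta,h,w,y)$, rescaled by $\eps$, the Euler--Lagrange system for $S=\Lambda g^2$ reads
\[
 \Delta^2W=\eps\,\mathcal R(\eps,W,DW,D^2W,D^3W)
\]
with smooth $\mathcal R$. For $\eps=0$ it is solved by the polynomial
\[
 W_0=\big(\tau|x|^kY(\hat x),\,-\tfrac12a_0^2|x|^2,\,0,\,0\big).
\]
The implicit function theorem in $C^{4,1/2}$ gives a locally unique solution on $\{|x|\le e^{-4}\}$ with the Dirichlet data of $W_0$. It is smooth by Schauder theory. By uniqueness it is $\mathcal G$-equivariant and has $y=0$. This gives a solution $z^+=(f^+,h^+)$ on $[4,\infty)$, which converges to $(\tau e^{-kt},-\frac12a_0^2e^{-2t})$ in $C^4$ as $\eps\to0$.

The Hamiltonian is constant along $z^-$ and $z^+$. Evaluating it at $t=0$ and as $t\to\infty$, respectively, we see that it is zero on both.

\emph{Step 3 (Matching).} Let $\theta$ be a cut-off function with values in $[0,1]$, equal to $1$ for $t\le4$ and to $0$ for $t\ge6$. For $c\in D$ define
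\[
 f=\mu^{-1}\varphi_c+\theta f^-+(1-\theta)f^+ .
\]
With $f$ given, $H[\cL^\eps](f,h,0)=0$ is an equation for $h$. It involves only $h',h'',h'''$, and it is affine in $h'''$ with a coefficient tending to $2h'$ as $\eps\to0$. The function $h^-$ solves it on $[0,4]$. We continue $h^-$ as a solution $h$ beyond $t=4$.

For $f=\mu^{-1}\varphi_c$, the first bracket in \eqref{flatH} is $\varphi_c^2+O(1/\mu)$, uniformly in $c\in D$. Choose first $k$ large, then $\tau$ small, and then $\eps$ small; only the last choice depends on $M,r_0,\delta,\Lambda$. Solved for $h'''$, the equation then becomes an arbitrarily small perturbation of \eqref{model} near the solutions $h_c$, uniformly in $c\in D$. Hence $h$ exists on $[0,7]$ with $h'>0$ on $[1,7]$, and the continuous map
\[
 D\ni c\mapsto(h',h'')(7)-\big((h^+)',(h^+)''\big)(7)
\]
is uniformly close to $\Xi(c)-\Xi(c^0)$. By degree theory it has a zero. Fix such a $c$.

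On $[6,7]$ we have $f=f^+$, so $h$ and $h^+$ solve the same equation there. By uniqueness they differ by a constant, and we extend $h$ to $[7,\infty)$ as $h^+$ plus this constant. Now (a) and (b) hold. Property (c) follows for small $\eps$ from $\varphi_c\ge0$ and from the convergence of $z^\pm$ in Step 2.
\end{proof}

\subsection{Choice of the normal curvature}
We now cancel the normal error by choosing $b$. Condition \eqref{plug} forces $b$ to increase with $y$, which produces a force in the $y$-direction. The term containing $\nu$ transfers this force to the boundary.

\begin{prop}\label{prop:half}
Let $k$ be as in Lemma \ref{lem:curve}, and let $\delta,\Lambda>0$. There are $b,\nu,K$ satisfying \eqref{plug}, with $\sup|b|+\sup|\nu|$ arbitrarily small, such that the Euler--Lagrange equation of $e_S$ has a non-constant smooth solution $u:\BB\to N$ with $(u,Du)=(c,0)$ on $\partial\BB$.
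\end{prop}

\begin{proof}
Let $z=(f,h)$ be the curve of Lemma \ref{lem:curve}. Choose functions with values in $[0,1]$ as follows: $\varrho\in C_c^\infty(0,r_0)$ equals $1$ near $f([1,8])$, and $\vartheta\in C_c^\infty(h(3),h(7))$ equals $1$ near $[h(4),h(6)]$. Below, $\lambda>0$ is a small parameter.

\emph{Step 1 (The $y$-component).} Put $\kappa=\frac\lambda2\int_3^7\vartheta(h)j^4\,dt$. Let $\gamma^\kappa$ solve $\cE[\cL_0]=0$ on $[0,3]$, with vanishing $2$-jet and third derivative $(z'''(0),\kappa)$ at $t=0$. It differs from $(z,0)$ by $O(\lambda)$ in every $C^r$-norm. Using a fixed cut-off, we obtain a curve $\gamma$ that equals $\gamma^\kappa$ for $t\le2$ and $(z,0)$ for $t\ge3$. From now on $(f,h,y)$ denotes this curve and $z=(f,h)$. For small $\lambda$, property (c) persists. In particular, $h(t)\in[h(2),h(7)]$ only for $t\in[2,7]$.

Let $p=\partial_{y'}\cL_0-\frac d{dt}\partial_{y''}\cL_0$ along $\gamma$. The $y$-component of $\cE[\cL_0]$ is $-p'$, and $p(0)=-2y'''(0)$. Hence $p=-2\kappa$ on $[0,2]$, while $p=0$ on $[3,\infty)$. Define $q(f,h)=\varrho(f)q_0(h)$ by
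\[
 q_0(h(t))\,h'(t)=-p(t)-\lambda\int_t^\infty\vartheta(h)j^4\,ds\qquad\text{for }t\in[1,8].
\]
The right side vanishes on $[1,2]$ and on $[7,8]$, so $q_0$ extends smoothly by zero. It is $O(\lambda)$ in every $C^r$-norm. For $\cL_1=\cL_0+q\,y'h'$, the $y$-component of $\cE[\cL_1]$ along $\gamma$ is
\begin{equation}\label{yeq}
 -(p+qh')'=-\lambda\vartheta(h)j^4 .
\end{equation}

\emph{Step 2 (The remaining components).} Let $R=(R_f,R_h)$ be the other two components of $\cE[\cL_1]$ along $\gamma$. Since $y=0$ for $t\ge3$, the term $qy'h'$ does not contribute to $R$ there. So $R$ is supported in $[2,3]\cup[4,6]$. On $[4,6]$ it is independent of $\lambda$, and $R\cdot z'=0$ by (b) and \eqref{noether}. On $[2,3]$ it is $O(\lambda)$ in every $C^r$-norm, and \eqref{yeq} vanishes there. The Hamiltonian $H[\cL_1]=H[\cL_0]-qy'h'$ is zero at $t=2$ and at $t=3$. Thus \eqref{noether} gives
\begin{equation}\label{work}
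 \int_2^3R\cdot z'\,dt=0 .
\end{equation}

Write $z|_{[1,8]}$ as a graph $f=\phi(h)$ and regard $R$ as a function of $h$. Let $\varsigma\in C_c^\infty(-1,1)$ satisfy $\varsigma(s)=s$ near $0$. For a small width $r>0$ put
\begin{align*}
 U_1(f,h)&=-r\,\varsigma\Big(\frac{f-\phi(h)}r\Big)R_f(h)&&\text{for }h(4)\le h\le h(6),\\
 U_2(f,h)&=-\varrho(f)\Big[(f-\phi(h))R_f(h)+\int_{h(2)}^h(R_f\phi'+R_h)\Big]&&\text{for }h(2)\le h\le h(3),
\end{align*}
and extend both by zero. They are smooth; for $U_2$ this uses \eqref{work}. Along the curve, $d(U_1+U_2)=-R$; for $U_1$ this uses $R_f\phi'+R_h=0$.

Set $b_i=U_i/j^4$. On the supports, $f$ is bounded away from zero. So there is $C_1\ge1$, independent of small $r$ and $\lambda$, with
\[
 |b_1|\le C_1r,\qquad|d_Mb_1|\le C_1,\qquad\|b_2\|_{C^1}=O(\lambda).
\]
Moreover, $\varrho\vartheta=1$ on the support of $b_1$ if $r$ is small.

\emph{Step 3 (Definition of $b$ and $\nu$).} Let $\ell=1/(10C_1)$. Choose a smooth function $b_0$ on $\R/\Z$ with $b_0(y)=y$ for $|y|\le\ell$ and $b_0'\ge-4\ell$ everywhere. Choose $\chi\in C_c^\infty(-\ell,\ell)$ with values in $[0,1]$ and equal to $1$ near $0$. With $f=|\zeta|$, define
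\[
 b=\lambda\varrho(f)\vartheta(h)b_0(y)+\chi(y)b_1+b_2,\qquad\nu_0=3q/j^2,\qquad K=C_1/\lambda .
\]
The first two terms of $b$ meet the curve only for $t\ge3$, where $y=0$. Along $\gamma$, the function $U=j^4b$ therefore satisfies
\[
 \partial_yU=\lambda\vartheta(h)j^4,\qquad(\partial_fU,\partial_hU)=-R .
\]
Together with \eqref{yeq}, this shows that $\gamma$ solves the Euler--Lagrange equation of \eqref{reduced}. The map \eqref{ansatz} is smooth on $\BB$ by (a), so it solves the Euler--Lagrange equation of $e_S$ on all of $\BB$. It is non-constant, and it has constant Dirichlet data because $\gamma(0)=\gamma'(0)=0$.

It remains to check \eqref{plug}. We have $|b|=O(\lambda+r)$, $\|\nu\|_{C^1}=O(\lambda)$ and
\[
 K\partial_yb-|d_Mb|\ \ge\ \big[C_1\varrho\vartheta b_0'-\chi|d_Mb_1|\big]-O(\lambda)-O(r/\lambda).
\]
On the support of $\chi b_1$ we have $\varrho\vartheta b_0'=1$, so the bracket is non-negative. Elsewhere it is at least $-4\ell C_1=-\frac25$. Choosing first $\lambda$ and then $r$ small completes the proof.
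\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $k$ from Lemma \ref{lem:curve}, a closed hyperbolic manifold $M$ of dimension $2k+3$, and $\alpha$ as above. Take $\delta$ and $\Lambda_1$ from Proposition \ref{prop:liouville}. This determines $(N,g)$ by \eqref{target}, and hence the constant $\Lambda_0$ of Lemma \ref{lem:embed}. Let $\Lambda=\max(\Lambda_0,\Lambda_1)$, and choose $b,\nu,K$ by Proposition \ref{prop:half}.

By \eqref{plug}, Lemma \ref{lem:embed} applies both to $\Lambda g^2$ and to the form $S$ in \eqref{quartic}. It gives isometric embeddings with $S_{F_0}=\Lambda g^2$ and $S_{F_1}=S$, which we may take into the same $\R^L$. Proposition \ref{prop:liouville} yields (i) and the first assertion of (ii). By \eqref{intrinsic}, the map $F_1\circ u$ from Proposition \ref{prop:half} is a non-constant halfsphere. Finally, $S_{F_1}-S_{F_0}=bJ^4+J^2dy\,\nu$ is as small as we wish. \qed

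\section{Boundary singularities}\label{sec:sing}

\subsection{Homogeneous extensions of halfspheres}
The homogeneous extension of a halfsphere need not be stationary at the origin. We correct this by a conformal balancing argument of the kind introduced by Hersch \cite{Her}. For a halfsphere $v$ write $\mathfrak e(v)=|\Delta_Sv|^2+2|Dv|^2$.

\begin{lem}\label{lem:balance}
If $N$ carries a non-constant halfsphere, then it carries one with
\begin{equation}\label{balanced}
 \int_{S^4_+}x_i\,\mathfrak e(v)\,d\mathcal H^4=0\qquad\text{for }i=1,\dots,4 .
\end{equation}
\end{lem}

\begin{proof}
For $a\in\R^4\times\{0\}$ with $|a|<1$, the M\"obius transformation
\[
 \phi_a(x)=\frac{(1-|a|^2)(x-a)}{|x-a|^2}-a
\]
preserves $S^4_+$. If $v$ is a non-constant halfsphere with boundary value $c$, then so is $v_a=v\circ\phi_a$. The number
\[
 E=\int_{S^4_+}\mathfrak e(v_a)=\int_{S^4_+}(v_a-c)\cdot\mathcal Pv_a>0
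\]
does not depend on $a$, by conformal invariance. As $a\to a_0\in\partial S^4_+$, the maps $\phi_a$ converge to a constant, smoothly away from $a_0$. Hence $\mathfrak e(v_a)\,d\mathcal H^4$ concentrates at $a_0$. The map $a\mapsto E^{-1}\int(x_1,\dots,x_4)\,\mathfrak e(v_a)$ thus extends continuously to the closed ball as the identity on the boundary. It therefore has a zero.
\end{proof}

\begin{lem}\label{lem:cone}
Let $v$ be a halfsphere with \eqref{balanced}, and write $x=(x',x'')\in\R^{m-5}\times\R^5_+$. Then $u(x)=v(x''/|x''|)$ is boundary-stationary on $B_1^+$ with constant datum.
\end{lem}

\begin{proof}
We have $|D^ju|\le C|x''|^{-j}$, so $u\in W^{2,2}$. Since $\Delta^2u=|x''|^{-4}\mathcal Pv$, the map is biharmonic where $x''\ne0$. Let $\eta$ be a smooth function with compact support in $[0,1)$ and $\eta=1$ near $0$, and put $\eta_r=\eta(|x''|/r)$.

Let $V\in W^{2,2}_0\cap L^\infty$ be tangential along $u$. Then $DV\in L^4$ by the Gagliardo--Nirenberg inequality, and $\Delta(\eta_rV)$ is bounded in $L^2$ as $r\to0$. Hence
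\[
 \int\Delta u\cdot\Delta V\,dx=\int\Delta u\cdot\Delta(\eta_rV)\,dx\longrightarrow0,
\]
so $u$ is weakly biharmonic.

We must show that $I_u(\xi)=0$ whenever $\xi_m=0$ on the boundary. Integration in $x'$ reduces this to the case $m=5$, with the field $\int\xi''\,dx'$, where $\xi''$ consists of the last five components of $\xi$. So let $m=5$. If $\xi$ vanishes near $0$, then $Du\,\xi$ is smooth and has zero Dirichlet data. Integration by parts gives $I_u(\xi)=2\int\Delta^2u\cdot Du\,\xi=0$. If only $\xi(0)=0$, then
\[
 |I_u(\xi)|=|I_u(\eta_r\xi)|\le C\int_{B_r^+}\big(|x|^{-4}+r^{-1}|x|^{-3}\big)\,dx\le Cr\longrightarrow0 .
\]
It remains to consider $\xi=\eta(|x|)e_i$ with $i\le4$. We compute as in the proof of \cite[Theorem 4.1]{AS}. By homogeneity and $\int_0^\infty\eta'\,dr=-1$, the three terms of $I_u(\xi)$ are
\[
 4\int_{S^4_+}\Delta u\cdot\partial_iu,\qquad-6\int_{S^4_+}\Delta u\cdot\partial_iu,\qquad\int_{S^4_+}x_i|\Delta u|^2 .
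\]
On the sphere, $\Delta u=\Delta_Sv$ and $\partial_iu=dv(\nabla x_i)$, and the Hessian of $x_i$ is $-x_i$ times the metric. Since $Dv=0$ on $\partial S^4_+$, integration by parts gives
\[
 -2\int_{S^4_+}\Delta_Sv\cdot dv(\nabla x_i)=\int_{S^4_+}\big(2\nabla^2x_i(Dv,Dv)-|Dv|^2\Delta_Sx_i\big)=2\int_{S^4_+}x_i|Dv|^2 .
\]
Therefore
\begin{equation}\label{force}
 I_u\big(\eta(|x|)e_i\big)=\int_{S^4_+}x_i\,\mathfrak e(v)\,d\mathcal H^4 ,
\end{equation}
which vanishes by \eqref{balanced}.
\end{proof}

\begin{rem}\label{rem:inward}
Formula \eqref{force} also holds for $i=5$, and its right side is then positive unless $v$ is constant. Thus the energy of $u$ decreases to first order if $u$ is pushed into the domain along $\eta(|x|)e_5$ and the gap is filled with its boundary value. In particular $u$ is not minimizing, in agreement with \cite{Maz}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:iff}}
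By Theorem \ref{thm:AS}, (i) implies (ii) and (iii). Conversely, let $N$ be any compact target with a non-constant halfsphere. Lemmas \ref{lem:balance} and \ref{lem:cone} give a boundary-stationary map with constant datum. It is smooth where $x''\ne0$ and discontinuous at every point of $\R^{m-5}\times\{0\}$. This proves the last assertion of the theorem, and shows that $(\mathrm R_m)$ fails.

For $(\mathrm C_m)$ we follow \cite[Remark 1.7]{AS}. Project the halfsphere stereographically from a point of $\partial S^4_+$. This gives a smooth non-constant biharmonic map $v$ on $\R^4_+$ with constant Dirichlet data $c$ and limit $c$ at infinity. By \eqref{decay}, $Dv\in L^4$ and $D^2v\in L^2$. The maps
\[
 u_i(x)=v(ix_{m-3},\dots,ix_m),\qquad i\in\mathbb N,
\]
are smooth, boundary-stationary with datum $c$, and bounded in $W^{2,2}(B_4^+)$. They converge to $c$ almost everywhere, while $\int_{B_1^+}|D^2u_i|^2\,dx$ tends to a positive multiple of $\int_{\R^4_+}|D^2v|^2\,dx>0$. Hence no subsequence converges strongly in $W^{2,2}(B_1^+)$. \qed

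\end{document}
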